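\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Second-Order Slepian-Wolf Coding Theorems\\ via a Kraft-Type Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nomura and Han determined the {\it second-order} achievable rate region of the Slepian-Wolf system for {\it general}, i.i.d.\ and {\it mixed} correlated sources. We prove all of these coding theorems by one short, self-contained argument. It uses nonnegative weights on source pairs whose row sums, column sums and total are bounded in terms of the code sizes, a two-encoder analogue of Kraft's inequality. The direct part and the converse part are each one application of Markov's inequality. Since the bounds on the weights are convex, a mixed source is handled by averaging weights, and its information spectrum never has to be examined. The explicit regions then follow from the central limit theorem, also for singular dispersion matrices.
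\end{abstract}

\section{Introduction}
\IEEEPARstart{W}{e} give a short proof of the second-order Slepian-Wolf coding theorems of Nomura and Han \cite{NH}. For a single source, second-order rates go back to Strassen \cite{Strassen}, and Hayashi \cite{Hayashi} characterized them for general sources. For two separately encoded sources, the first-order region is due to Slepian and Wolf \cite{SW} in the i.i.d.\ case, and to Miyake and Kanaya \cite{MK} and Han \cite{Han} in general.

Nomura and Han obtained the second-order region for general sources \cite[Theorem 3.1]{NH}. They evaluated it for i.i.d.\ sources with countable alphabets \cite[Theorem 4.1]{NH} and for mixtures of i.i.d.\ sources \cite[Theorems 6.1--6.3]{NH}. Tan and Kosut \cite{TK} independently treated i.i.d.\ sources with finite alphabets; see also \cite[Ch.~6]{Tan}. Later, Saito and Matsushima \cite{SM} expressed the general region through smooth max-entropies, Jose and Kulkarni \cite{JK} sharpened the converse bound, and Chen, Effros and Kostina \cite{CEK} found the third-order term.

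The proof in \cite{NH} has three layers. The first is a pair of threshold bounds quoted from \cite{Han}. The second is a normal approximation, carried out separately for each kind of boundary point. The third, and longest, shows that the three self-informations of a mixture are close to those of the component in force. It compares the joint law and both marginals from above and from below, in \cite[Appendix D]{NH} for countable mixtures and by a further lemma from \cite{Han} for general mixtures. The same method is used for mixed channels in \cite{YHN}. Its shortest form known to us, due to Han and Yagi \cite[Lemmas 1 and 2]{HY}, combines a change of measure with the removal of an exceptional set of parameters.

In this paper we work with {\it admissible weights}, which are fractional versions of the set of pairs that a code decodes correctly. Every source has a natural admissible weight, and its logarithm merges the three self-informations into one real random variable. The two coding bounds then say that two expectations are at most $3$, up to scaling (Lemmas \ref{lem:direct} and \ref{lem:converse}). This shortens the first layer and reduces the second to a single limit. The third layer disappears, because an average of admissible weights is admissible.

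Most ingredients have precedents. Random binning is Cover's \cite{Cover}. Lemma \ref{lem:direct} is a relaxed random-coding union bound (cf.\ \cite{CEK}), and bounding the expected weight of all competitors at once is the idea of Yassaee, Aref and Gohari \cite{YAG}. Lemma \ref{lem:converse} is the counting argument of \cite{MK,Han}, written in the style of Barron's inequality for code lengths \cite{Barron}. The admissible weights with values in $\{0,1\}$ correspond to the sets with small slices of Bauwens and Zimand \cite{BZ}. Averaging Kraft weights and counting types \cite{CK} are standard in universal coding, and Leditzky and Datta \cite{LD} used universal codes to treat a single mixed quantum source. Our contribution is the convex formulation for two encoders, and the resulting single proof for non-mixed and mixed sources.

Section \ref{sec:pre} introduces admissible weights and proves the two coding bounds. Sections \ref{sec:general}, \ref{sec:iid} and \ref{sec:mixed} treat general, i.i.d.\ and mixed sources in turn, and Section \ref{sec:con} concludes.

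\section{Preliminaries}\label{sec:pre}
\subsection{Correlated Sources}
The alphabets $\cX$ and $\cY$ are finite or countably infinite, and logarithms are natural. A {\it general source} is an arbitrary sequence of pairs $(X^n,Y^n)$ with distributions $P_n$ on $\cX^n\times\cY^n$. We use the same letter for a distribution, its marginals and its conditionals.

A {\it decomposition} of the source is a representation
\begin{equation}\label{eq:mix}
P_n(x,y)=\int_\Lambda P_n^\theta(x,y)\,w(d\theta),
\end{equation}
where $(\Lambda,w)$ is a probability space and the distributions $P_n^\theta$ depend measurably on $\theta$. We then regard $(X^n,Y^n)$ as drawn from $P_n^\Theta$, where $\Theta$ has law $w$. Every source has the {\it trivial} decomposition, in which $\Lambda$ is one point.

\subsection{$(a_1,a_2,\varepsilon)$-Achievable Rate Region}
A code of sizes $(M_1,M_2)$ consists of encoders $\phi_1:\cX^n\to\{1,\dots,M_1\}$ and $\phi_2:\cY^n\to\{1,\dots,M_2\}$, and a decoder $\psi$. Its {\it correct set} is
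\[
C=\{(x,y):\psi(\phi_1(x),\phi_2(y))=(x,y)\},
\]
and its error probability is $\varepsilon_n=\Pr\{(X^n,Y^n)\notin C\}$. Throughout, real numbers $a_1,a_2$ and $0\le\varepsilon<1$ are fixed.

\begin{definition}
The region $\cL(a_1,a_2,\varepsilon)$ consists of the pairs $L=(L_1,L_2)$ for which some sequence of codes, of sizes $(M_{1,n},M_{2,n})$, satisfies
\[
\limsup_{n\to\infty}\varepsilon_n\le\varepsilon,\qquad
\limsup_{n\to\infty}\frac{\log M_{i,n}-na_i}{\sqrt n}\le L_i\quad(i=1,2).
\]
\end{definition}

\subsection{Admissible Weights}
In this subsection $n$ is fixed, and $A_1,A_2$ are positive real numbers.

\begin{definition}
A function $q:\cX^n\times\cY^n\to[0,\infty)$ is an {\it $(A_1,A_2)$-admissible weight} if, for all $x$ and $y$,
\begin{equation}\label{eq:kraft}
\sum_{x'}q(x',y)\le A_1,\qquad \sum_{y'}q(x,y')\le A_2,\qquad \sum_{x',y'}q(x',y')\le A_1A_2.
\end{equation}
\end{definition}

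There are two basic examples. First, the indicator $\one_C$ of a correct set is $(M_1,M_2)$-admissible, because $(x,y)\mapsto(\phi_1(x),\phi_2(y))$ is one-to-one on $C$. Second, every distribution $P$ has the $(A_1,A_2)$-admissible weight
\begin{equation}\label{eq:qP}
q_P(x,y)=\min\{A_1P(x|y),\ A_2P(y|x),\ A_1A_2P(x,y)\},
\end{equation}
taken to be $0$ where $P(x,y)=0$. Indeed, each term of the minimum satisfies the corresponding bound in (\ref{eq:kraft}).

\begin{lemma}\label{lem:direct}
Let $q$ be $(A_1,A_2)$-admissible, let $k\ge1$, and let $M_i\ge kA_i$ be integers. For every source, some code of sizes $(M_1,M_2)$ satisfies
\[
\varepsilon_n\le\E\min\Bigl\{1,\ \frac{3}{k\,q(X^n,Y^n)}\Bigr\},
\]
where $3/0=\infty$.
\end{lemma}
\begin{IEEEproof}
Choose all labels $\phi_1(x)$ and $\phi_2(y)$ independently and uniformly. Among the pairs carrying the received labels, the decoder outputs one of largest weight, breaking ties in a fixed order. The maximum exists because $q$ is summable.

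Fix $(x,y)$ with $q(x,y)>0$, and let $W$ be the total weight of the other pairs with the same labels. A pair differing from $(x,y)$ in the first entry only, in the second only, or in both has these labels with probability $1/M_1$, $1/M_2$ or $1/(M_1M_2)$, respectively. So (\ref{eq:kraft}) gives
\[
\E W\le\frac{A_1}{M_1}+\frac{A_2}{M_2}+\frac{A_1A_2}{M_1M_2}\le\frac3k .
\]
An error at $(x,y)$ forces $W\ge q(x,y)$, which by Markov's inequality has probability at most $3/(kq(x,y))$. Now average over the source, and fix labels that do no worse than the average.
\end{IEEEproof}

\begin{lemma}\label{lem:converse}
Let $k\ge1$ and $t>0$. For every distribution $P$, the correct set $C$ of any code of sizes $M_i\le kA_i$ satisfies
\[
P\{q_P<t\}\le P(C^c)+3k^2t .
\]
\end{lemma}
\begin{IEEEproof}
On the support of $P$, (\ref{eq:qP}) gives
\[
\frac{P(x,y)}{q_P(x,y)}\le\frac{P(y)}{A_1}+\frac{P(x)}{A_2}+\frac1{A_1A_2}.
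\]
Summing over the pairs of $C$ in this support, and using that $\one_C$ is $(M_1,M_2)$-admissible, we get
\[
\E_P\Bigl[\frac{\one_C}{q_P}\Bigr]\le\frac{M_1}{A_1}+\frac{M_2}{A_2}+\frac{M_1M_2}{A_1A_2}\le3k^2 .
\]
By Markov's inequality, $P(C\cap\{q_P<t\})\le3k^2t$.
\end{IEEEproof}

\section{$(a_1,a_2,\varepsilon)$-Achievable Rate Region for General Correlated Sources}\label{sec:general}
Given $L$, we take from now on $A_i=\exp(na_i+\sqrt n\,L_i)$. For a decomposition (\ref{eq:mix}), define
\begin{equation}\label{eq:V}
V_n(L)=-\frac1{\sqrt n}\log q_{P_n^\Theta}(X^n,Y^n).
\end{equation}
With $a_3=a_1+a_2$ and $L_3=L_1+L_2$, this is
\begin{equation}\label{eq:Vmax}
V_n(L)=\max_{j=1,2,3}\Bigl(\frac{h_{n,j}-na_j}{\sqrt n}-L_j\Bigr),
\end{equation}
where $h_{n,1},h_{n,2},h_{n,3}$ are the negative logarithms of $P_n^\Theta(X^n|Y^n)$, $P_n^\Theta(Y^n|X^n)$ and $P_n^\Theta(X^n,Y^n)$. For the trivial decomposition, $\Pr\{V_n(L)\ge0\}$ is exactly the function $F_n(L_1,L_2|a_1,a_2)$ of \cite{NH}. Let $\mathrm{Cl}$ denote closure.

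\begin{theorem}[Nomura and Han {\cite[Theorem 3.1]{NH}}]\label{thm:general}
For every general source,
\[
\cL(a_1,a_2,\varepsilon)=\mathrm{Cl}\Bigl(\Bigl\{L:\limsup_{n\to\infty}F_n(L_1,L_2|a_1,a_2)\le\varepsilon\Bigr\}\Bigr).
\]
\end{theorem}

We prove it in a form that will also cover mixed sources. Call a decomposition {\it dominated} if there are a constant $d\ge0$ and a measurable function $c:\Lambda\to(0,\infty)$ such that, for all $n$, $A_1$ and $A_2$, some $(A_1,A_2)$-admissible weight $q_n$ satisfies
\begin{equation}\label{eq:dom}
q_n\ge c(\theta)(n+1)^{-d}\,q_{P_n^\theta}\qquad\text{for all }\theta\in\Lambda.
\end{equation}
The trivial decomposition is dominated, with $q_n=q_{P_n}$, $c=1$ and $d=0$.

\begin{lemma}\label{lem:crit}
For a dominated decomposition, $L\in\cL(a_1,a_2,\varepsilon)$ if and only if
\begin{equation}\label{eq:crit}
\limsup_{n\to\infty}\Pr\{V_n(L)>\delta\}\le\varepsilon\qquad\text{for every }\delta>0.
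\end{equation}
\end{lemma}
\begin{IEEEproof}[Proofs of Lemma \ref{lem:crit} and Theorem \ref{thm:general}]
See Appendix A.
\end{IEEEproof}

\section{$(a_1,a_2,\varepsilon)$-Achievable Rate Region for i.i.d.\ Correlated Sources}\label{sec:iid}
Let the source be i.i.d.\ with generic pair $(X,Y)\sim P$. As in \cite{NH}, the dispersion matrix is assumed to exist, that is,
\begin{equation}\label{eq:moment}
\E\bigl[(\log P(X,Y))^2\bigr]<\infty .
\end{equation}
The vector $\bigl(-\log P(X|Y),-\log P(Y|X),-\log P(X,Y)\bigr)$ then has finite second moments, since its first two entries lie between $0$ and the third. Denote its mean by
\[
(H_1,H_2,H_3)=\bigl(H(X|Y),H(Y|X),H(XY)\bigr)
\]
and its covariance matrix by $\Sigma$, which may be singular.

Let $G=(G_1,G_2,G_3)$ be a centered normal vector with covariance $\Sigma$. For $T\in[-\infty,\infty]^3$ put $\Phi(T)=\Pr\{G_j\le T_j,\ j=1,2,3\}$, and write $\Phi_j$ and $\Phi_{ij}$ for the marginal distribution functions. Define $T(L)$ by
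\begin{equation}\label{eq:T}
T_j(L)=\lim_{n\to\infty}\bigl(\sqrt n(a_j-H_j)+L_j\bigr)=
\begin{cases}
+\infty,& a_j>H_j,\\
L_j,& a_j=H_j,\\
-\infty,& a_j<H_j.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:clt}
For the trivial decomposition of an i.i.d.\ source satisfying (\ref{eq:moment}), $\Pr\{V_n(L)\le\delta\}$ converges as $n\to\infty$ for every $\delta>0$. The limit decreases to $\Phi(T(L))$ as $\delta\downarrow0$.
\end{lemma}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\begin{theorem}[Nomura and Han {\cite[Theorem 4.1]{NH}}]\label{thm:iid}
For every i.i.d.\ source satisfying (\ref{eq:moment}),
\begin{equation}\label{eq:iid}
\cL(a_1,a_2,\varepsilon)=\{L:\Phi(T(L))\ge1-\varepsilon\}.
\end{equation}
In particular, for dependent $X$ and $Y$, the region is given by the following inequalities.

{\it Case I:} If $a_1=H(X|Y)$ and $a_2=H(Y)$, by $\Phi_{13}(L_1,L_1+L_2)\ge1-\varepsilon$.

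{\it Case II:} If $a_1>H(X|Y)$, $a_2>H(Y|X)$ and $a_1+a_2=H(XY)$, by $\Phi_3(L_1+L_2)\ge1-\varepsilon$.

{\it Case III:} If $a_1=H(X|Y)$ and $a_2>H(Y)$, by $\Phi_1(L_1)\ge1-\varepsilon$.
\end{theorem}
\begin{IEEEproof}
By Lemma \ref{lem:clt}, condition (\ref{eq:crit}) reads $1-\Phi(T(L))\le\varepsilon$. So Lemma \ref{lem:crit} gives (\ref{eq:iid}). In the three cases, the signs of $(a_j-H_j)_{j=1,2,3}$ are $(0,+,0)$, $(+,+,0)$ and $(0,+,+)$.
\end{IEEEproof}

\begin{remark}
In \cite{NH}, $\Sigma$ is positive-definite, which forces $X$ and $Y$ to be dependent. By (\ref{eq:T}), $\Phi(T(L))$ is the limit of $\Phi\bigl((\sqrt n(a_j-H_j)+L_j)_j\bigr)$, so (\ref{eq:iid}) is the {\it canonical representation} of \cite{NH}. That paper also writes the region as a limit of the sets $K_n$ on which the latter quantity is at least $1-\varepsilon$. This must be read, as it is rewritten there, with the limit inside the inequality. For example, if $\varepsilon=0$, $\Sigma$ is positive-definite and all $a_j>H_j$, then every $K_n$ is empty while the region is $\mathbb{R}^2$.
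\end{remark}

\section{$(a_1,a_2,\varepsilon)$-Achievable Rate Region for Mixed Correlated Sources}\label{sec:mixed}
The following lemma is all that mixed sources require.

\begin{lemma}\label{lem:dom}
A decomposition is dominated if
\begin{enumerate}
\item $\Lambda$ is countable (we discard components with $w(\theta)=0$), or
\item $\cX$ and $\cY$ are finite and the components are i.i.d., with $(\Lambda,w)$ arbitrary.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Conditions (\ref{eq:kraft}) are preserved by convex combinations and by decreasing $q$.

1) Take $q_n=\sum_\theta w(\theta)\,q_{P_n^\theta}$, with $c(\theta)=w(\theta)$ and $d=0$.

2) Group the pairs $(x,y)$ by the number of times each letter of $\cX\times\cY$ occurs in them. There are $N\le(n+1)^{|\cX||\cY|}$ such type classes $\tau$, and every $q_{P_n^\theta}$ is constant on each class. Let $m_\tau$ be the largest number for which $m_\tau\one_\tau$ is admissible. Since $q_{P_n^\theta}\one_\tau$ is an admissible multiple of $\one_\tau$, we have $q_{P_n^\theta}\le m_\tau$ on $\tau$. Take $q_n=N^{-1}\sum_\tau m_\tau\one_\tau$, with $c=1$ and $d=|\cX||\cY|$.
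\end{IEEEproof}

For an i.i.d.\ component $\theta$, let $H_j^\theta$, $\Phi^\theta$ and $T^\theta(L)$ be the quantities of Section \ref{sec:iid}.

\begin{theorem}[Nomura and Han {\cite[Theorems 6.1--6.3]{NH}}]\label{thm:mixed}
Let (\ref{eq:mix}) be a mixture of i.i.d.\ sources satisfying (\ref{eq:moment}). If $\Lambda$ is countable, or if the alphabets are finite, then
\begin{equation}\label{eq:mixed}
\cL(a_1,a_2,\varepsilon)=\Bigl\{L:\int_\Lambda\Phi^\theta(T^\theta(L))\,w(d\theta)\ge1-\varepsilon\Bigr\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Given $\Theta=\theta$, the variable $V_n(L)$ is that of the i.i.d.\ source $\theta$ with its trivial decomposition. By Lemma \ref{lem:clt} and bounded convergence, used for each of the two limits,
\[
\lim_{\delta\downarrow0}\lim_{n\to\infty}\Pr\{V_n(L)\le\delta\}=\int_\Lambda\Phi^\theta(T^\theta(L))\,w(d\theta).
\]
Now apply Lemmas \ref{lem:dom} and \ref{lem:crit}.
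\end{IEEEproof}

\begin{remark}
Formula (\ref{eq:mixed}) is the canonical form in \cite[Theorems 6.1 and 6.2]{NH}. To obtain \cite[Theorem 6.3]{NH}, split $\Lambda$ by the signs of $(a_j-H_j^\theta)_j$. The integrand is $0$ if some sign is negative. Otherwise it is as follows, in terms of the sets $\Lambda_0,\dots,\Lambda_5$ of that theorem.
\[
\begin{array}{c|c|l}
\text{signs}&\text{set}&\text{integrand}\\ \hline
(+,+,+)&\Lambda_0&1\\
(0,+,+)&\Lambda_1&\Phi_1^\theta(L_1)\\
(+,0,+)&\Lambda_2&\Phi_2^\theta(L_2)\\
(+,+,0)&\Lambda_3&\Phi_3^\theta(L_1+L_2)\\
(0,+,0)&\Lambda_4\setminus\Lambda_5&\Phi_{13}^\theta(L_1,L_1+L_2)\\
(+,0,0)&\Lambda_5\setminus\Lambda_4&\Phi_{23}^\theta(L_2,L_1+L_2)\\
(0,0,0)&\Lambda_4\cap\Lambda_5&\Phi_{12}^\theta(L_1,L_2)
\end{array}
\]
The pattern $(0,0,+)$ cannot occur, because $H_1^\theta+H_2^\theta\le H_3^\theta$. In the last row equality holds, so the two sources are independent. Then $G_3=G_1+G_2$, and the third constraint is redundant.
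\end{remark}

\section{Concluding Remarks}\label{sec:con}
The second-order coding theorems of \cite{NH} all follow from Lemma \ref{lem:crit}. Its proof still rests on binning and counting, but needs no threshold decoder and no list of error events. The largest saving is for mixed sources: the direct part uses an averaged weight and the converse part is applied to each component, so no probability of the mixture is compared with that of a component.

The argument also gives slightly more than \cite{NH}. The dispersion matrices may be singular, and criterion (\ref{eq:crit}) holds for countable mixtures of arbitrary general sources. It is not designed to give the third-order term of \cite{CEK}, and for uncountable mixtures it keeps the finite-alphabet assumption of \cite{NH}.

\appendices
\section{Proofs of Lemma \ref{lem:crit} and Theorem \ref{thm:general}}
We write $V_n$ for $V_n(L)$.

{\it 1) Direct Part:} Assume (\ref{eq:crit}). Choose $n_1<n_2<\cdots$ such that $\Pr\{V_n>1/m\}\le\varepsilon+1/m$ for $n\ge n_m$, and put $\delta_n=1/m$ for $n_m\le n<n_{m+1}$. Then $\delta_n\to0$ and $\limsup_n\Pr\{V_n>\delta_n\}\le\varepsilon$. Set
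\[
k_n=(n+1)^{d+1}e^{\delta_n\sqrt n},\qquad M_{i,n}=\lceil k_nA_i\rceil .
\]
On the event $\{V_n\le\delta_n\}$, (\ref{eq:V}) and (\ref{eq:dom}) give $k_nq_n(X^n,Y^n)\ge(n+1)c(\Theta)$. So Lemma \ref{lem:direct}, applied to $q_n$, yields codes with
\[
\varepsilon_n\le\Pr\{V_n>\delta_n\}+\E\min\Bigl\{1,\ \frac{3}{(n+1)c(\Theta)}\Bigr\}.
\]
The last term tends to $0$ by bounded convergence, so $\limsup_n\varepsilon_n\le\varepsilon$.

Since $\varepsilon<1$, the event $\{V_n\le\delta_n\}$ has positive probability for large $n$. On it, $A_i\ge q_{P_n^\Theta}(X^n,Y^n)\ge e^{-\delta_n\sqrt n}$. Hence $k_nA_i\ge1$ and $M_{i,n}\le2k_nA_i$. As $\log(2k_n)=o(\sqrt n)$, we conclude that $L\in\cL(a_1,a_2,\varepsilon)$.

{\it 2) Converse Part:} Let a sequence of codes achieve $L$, and fix $\delta>0$. For large $n$ we have $M_{i,n}\le kA_i$ with $k=e^{\delta\sqrt n/3}$. Apply Lemma \ref{lem:converse} to each $P_n^\theta$ with $t=e^{-\delta\sqrt n}$, and integrate over $\theta$. This gives
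\[
\Pr\{V_n>\delta\}\le\varepsilon_n+3e^{-\delta\sqrt n/3},
\]
and (\ref{eq:crit}) follows. Lemma \ref{lem:crit} is proved.

{\it 3) Closure Form:} Take the trivial decomposition, and let $S=\{L:\limsup_n\Pr\{V_n(L)\ge0\}\le\varepsilon\}$. For Theorem \ref{thm:general} it remains to see that (\ref{eq:crit}) describes $\mathrm{Cl}(S)$.

Let $L\in\mathrm{Cl}(S)$ and $\delta>0$, and pick $L'\in S$ with $|L_1-L_1'|+|L_2-L_2'|\le\delta$. By (\ref{eq:Vmax}), $V_n(L)>\delta$ implies $V_n(L')>0$, so $L$ satisfies (\ref{eq:crit}). Conversely, let $L$ satisfy (\ref{eq:crit}), and put $L'=L+(2\delta,2\delta)$. By (\ref{eq:Vmax}), $V_n(L')\ge0$ implies $V_n(L)>\delta$. So $L'\in S$ for every $\delta>0$, and $L\in\mathrm{Cl}(S)$. \hfill\IEEEQED

\section{Proof of Lemma \ref{lem:clt}}
We use the multivariate central limit theorem \cite[Theorem 29.5]{Billingsley}: the centered sum of $n$ i.i.d.\ random vectors with finite covariance matrix $\Sigma$, divided by $\sqrt n$, converges in distribution to the centered normal law with covariance $\Sigma$. Thus the vector with entries $G_{n,j}=(h_{n,j}-nH_j)/\sqrt n$ converges in distribution to $G$. By (\ref{eq:Vmax}), $V_n(L)\le\delta$ is equivalent to
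\[
G_{n,j}\le\sqrt n(a_j-H_j)+L_j+\delta\qquad(j=1,2,3).
\]
A constraint with $a_j>H_j$ holds with probability tending to $1$, and one with $a_j<H_j$ with probability tending to $0$, in agreement with (\ref{eq:T}). A coordinate of variance zero vanishes almost surely in both $G_n$ and $G$. The other coordinates of $G$ have no atoms, so the remaining constraints define a continuity set for the law of $G$. Therefore
\[
\lim_{n\to\infty}\Pr\{V_n(L)\le\delta\}=\Phi\bigl(T(L)+(\delta,\delta,\delta)\bigr).
\]
The right-hand side decreases to $\Phi(T(L))$ as $\delta\downarrow0$, because distribution functions are continuous from above. \hfill\IEEEQED

\begin{thebibliography}{99}
\bibitem{NH} R.~Nomura and T.~S. Han, ``Second-order Slepian-Wolf coding theorems for non-mixed and mixed sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~9, 2014. Numbering follows arXiv:1207.2505.

\bibitem{Strassen} V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. 3rd Prague Conf. Inf. Theory}, 1962.

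\bibitem{Hayashi} M.~Hayashi, ``Second-order asymptotics in fixed-length source coding and intrinsic randomness,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~10, pp. 4619--4637, 2008.

\bibitem{SW} D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, pp. 471--480, 1973.

\bibitem{MK} S.~Miyake and F.~Kanaya, ``Coding theorems on correlated general sources,'' \emph{IEICE Trans. Fundamentals}, vol.~E78-A, no.~9, pp. 1063--1070, 1995.

\bibitem{Han} T.~S. Han, \emph{Information-Spectrum Methods in Information Theory}. Springer, 2003.

\bibitem{TK} V.~Y.~F. Tan and O.~Kosut, ``On the dispersions of three network information theory problems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~2, pp. 881--903, 2014.

\bibitem{Tan} V.~Y.~F. Tan, ``Asymptotic estimates in information theory with non-vanishing error probabilities,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~11, 2014, arXiv:1504.02608.

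\bibitem{SM} S.~Saito and T.~Matsushima, ``Second-order achievable rate region of Slepian-Wolf coding problem in terms of smooth max-entropy for general sources,'' \emph{IEICE Trans. Fundamentals}, vol.~E99-A, no.~12, pp. 2275--2280, 2016.

\bibitem{JK} S.~T. Jose and A.~A. Kulkarni, ``Improved finite blocklength converses for Slepian-Wolf coding via linear programming,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019, arXiv:1801.08693.

\bibitem{CEK} S.~Chen, M.~Effros, and V.~Kostina, ``Lossless source coding in the point-to-point, multiple access, and random access scenarios,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020, arXiv:1902.03366.

\bibitem{YHN} H.~Yagi, T.~S. Han, and R.~Nomura, ``First- and second-order coding theorems for mixed memoryless channels with general mixture,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016, arXiv:1501.05887.

\bibitem{HY} T.~S. Han and H.~Yagi, ``Information-spectrum methods for multiple-access channels---Part II: $\varepsilon$-capacity regions in the mixed finite-alphabet case,'' arXiv:2611.16653, 2026.

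\bibitem{Cover} T.~M. Cover, ``A proof of the data compression theorem of Slepian and Wolf for ergodic sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, pp. 226--228, 1975.

\bibitem{YAG} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2013, arXiv:1303.0696.

\bibitem{Barron} A.~R. Barron, ``Logically smooth density estimation,'' Ph.D. dissertation, Stanford University, 1985.

\bibitem{BZ} B.~Bauwens and M.~Zimand, ``Universal almost optimal compression and Slepian-Wolf coding in probabilistic polynomial time,'' arXiv:1911.04268, 2019.

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}. Academic Press, 1981.

\bibitem{LD} F.~Leditzky and N.~Datta, ``Second order asymptotics of visible mixed quantum source coding via universal codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016, arXiv:1407.6616.

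\bibitem{Billingsley} P.~Billingsley, \emph{Probability and Measure}, 3rd~ed. Wiley, 1995.
\end{thebibliography}
\end{document}
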